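# Intrinsic Universality without Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Tile Assembly Model is intrinsically universal at temperature 1 if an arbitrarily small probability of error is allowed. We give a single planar, noncooperative tile set that, suitably seeded, simulates any tile assembly system, at any temperature, directed or not. The error per simulated tile is at most proportional to the concentration of certain slow tile types. If that concentration decays with time, an entire infinite assembly process is simulated correctly with probability as close to 1 as desired. If all concentrations must be equal, then $O(k)$ tile types, independent of the simulated system, give an error exponentially small in $k$.

Error-free simulation of cooperation at temperature 1 is known to be impossible, and simulation with high probability was known for zig-zag systems, which have only one assembly sequence. Our main ingredient is an asynchronous protocol by which up to four neighbors agree on a tile, using paths that can neither wait for nor cross one another.

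## 1. Introduction

Algorithmic self-assembly aims to build structures by programming the molecules of which they are made. Experiments with DNA tiles [11] rely on *cooperative* binding, in which a tile stays attached only if it matches two neighbors. Cooperation is how a growing crystal combines information from two sources. It is also hard to enforce, since tiles sometimes stay attached by a single match.

In Winfree's Tile Assembly Model [12], a square tile attaches to a growing assembly when its matching glues have total strength at least a threshold, the temperature. Temperature 2 permits cooperation. At temperature 1, any one match is enough.

Doty, Lutz, Patitz, Summers and Woods [5] asked whether one tile set can simulate every tile assembly system up to rescaling, and constructed such a set for the locally consistent systems. With Schweller, they then did so for all systems [4]. Both tile sets work at temperature 2. Meunier, Patitz, Summers, Theyssier, Winslow and Woods [8] proved that this is necessary: some locally consistent system is simulated by no temperature 1 system, even in three dimensions. Meunier and Woods [10] proved that the planar temperature 1 model is not even intrinsically universal for itself.

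These impossibility proofs exhibit an assembly sequence on which the simulator goes wrong. In this paper we show that such sequences can be made arbitrarily unlikely under the usual stochastic kinetics of the model. *One temperature 1 tile set simulates all tile assembly systems with high probability.* Three features of the result deserve mention.

First, nothing is assumed about the simulated system. It may have mismatches, tiles that bind across a gap, and races in which different groups of neighbors try to put different tiles in one position.

Second, nothing is added to the model. The tiles are squares in the plane, glue strengths are nonnegative, and tiles attach one at a time. For our single tile set, neither the seed nor the scale depends on the required accuracy or on the length of the simulation. Only one concentration does.

Third, the guarantee can cover infinite growth. With a decaying concentration, any pattern that assembles at temperature 2 is represented in full at temperature 1, with probability as close to 1 as desired. This contrasts with the periodic behavior of directed temperature 1 systems [6, 9].

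The closest earlier result is due to Cook, Fu and Schweller [3]. For each temperature 2 *zig-zag* system they build a planar temperature 1 system that simulates a given number of steps with high probability. We use their idea of detecting an obstacle by a race between two paths. A zig-zag system, however, has one growth site at a time, and whatever it reads is known to be present. In a general system a neighbor may arrive at any time, or never, and checking for it can build a wall that shuts out the other neighbors.

Temperature 1 universality has also been obtained by changing the model. Hendricks, Patitz and Rogers [7] add domino-shaped tiles and negative glues. Like them, we simulate temperature 2 locally and then apply the theorem of [4]. Becker, Drake, Durbin, Ollinger, Orlina and Patitz [2] add a global clock. They show that the resulting synchronous model is intrinsically universal at temperature 1 and can reproduce the directed systems of the standard model. We also borrow two devices from [4, 5]: competition for a single cell, and probes that touch only when two glues can cooperate.

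Our result has limits. It does not reproduce the probabilities with which the simulated system makes its choices, and it does not settle what undirected temperature 1 systems can compute without error. We leave open whether one fixed tile set, with all concentrations equal, can reach arbitrarily small error through the choice of seed alone.

## 2. Intrinsic Universality with Small Error

In this section we define simulation with error, following the block substitution scheme of [5].

A *tile type* is a unit square with a glue on each side. A *glue* is a label together with a nonnegative integer strength. An *assembly* is a partial function from $\mathbb Z^2$ to tile types. A *tile assembly system* $\mathcal T=(T,\sigma,\tau)$ consists of a finite tile set, a finite $\tau$-stable seed assembly, and a temperature. A tile can attach at an empty position if the glues on which it matches its neighbors have total strength at least $\tau$. We write $\alpha\to\beta$ if $\beta$ is obtained from $\alpha$ by attachments. An assembly $\alpha$ is *producible* if $\sigma\to\alpha$, and *terminal* if no tile can attach to it.

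We use the standard kinetics [1]. Each tile type has a concentration, and it attaches at that rate, independently, at every position where it can. The resulting random assembly sequence is the *run* of the system. When concentrations are equal, each attachment is chosen uniformly from those possible, as in [3]. We also allow bounded concentrations that vary with time. Provided each has a divergent integral, as ours will, the result of the run is almost surely terminal.

Let $\mathcal U$ be a second system. A *representation function* $r$ is a partial function from $c\times c$ blocks of tiles of $\mathcal U$, possibly with empty cells, to $T$. Applying $r$ to every block gives a map $r^*$ on assemblies.

An assembly sequence of $\mathcal U$ *fails* at a step that changes its image under $r^*$ other than by one attachment that is legal in $\mathcal T$. It also fails, at its end, if its result is terminal but does not represent a terminal assembly. A sequence that never fails is *faithful*. We say that $\mathcal U$ *simulates $\mathcal T$ with resolution loss $c$ and error rate $\eta$* if the following hold for some $r$.

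1. The seed of $\mathcal U$ represents $\sigma$.
2. For all finite producible assemblies $\alpha\to\beta$ of $\mathcal T$, some faithful sequence passes through assemblies representing $\alpha$ and $\beta$.
3. For every $n$, the probability that the run first fails from an assembly representing at most $n$ tiles is at most $\eta n$.

The only result we use from the literature is the following. It is the main theorem of [4], with simulation defined as in [8].

**Theorem 2.1 ([4]).** *There is a finite tile set $S$ with the following property. From any system $\mathcal T$ with $g$ glues one can compute a scale $m=O(g^4\log g)$, a seed $\sigma_0$, and a representation function $r_0$ on $m\times m$ blocks, such that $\mathcal S=(S,\sigma_0,2)$ satisfies conditions 1 and 2 and all its assembly sequences are faithful. In a producible assembly of $\mathcal S$, every nonempty block represents a tile or shares a side with a block that does.*

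## 3. A Noncooperative Universal Tile Set

In this section we prove our main result.

**Theorem 3.1 (Main theorem).** *There are a constant $C$, tile sets $U_1,U_2,\dots$ with $|U_k|\le Ck$, and a set of "slow" tile types in $U=U_1$, such that the following hold for every tile assembly system $\mathcal T=(T,\sigma,\tau)$. Let $m$ be as in Theorem 2.1.*

*(a) There is a seed $\sigma_1$ such that, for every $\varepsilon>0$, the system $(U,\sigma_1,1)$, with slow types at concentration $\varepsilon$ and all others at concentration 1, simulates $\mathcal T$ with resolution loss at most $Cm$ and error rate $Cm^2\varepsilon$.*

*(b) If instead the slow types have concentration $\varepsilon/(1+s)$ at time $s$, where $0<\varepsilon\le 1/C$, then the entire run of this system, finite or infinite, is faithful with probability at least $1-Cm^2|\sigma|\varepsilon^2$.*

*(c) For every $k$ there is a seed $\sigma_k$ such that $(U_k,\sigma_k,1)$, with equal concentrations, simulates $\mathcal T$ with resolution loss at most $Ckm$ and error rate $Cm^22^{-k}$.*

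*The seeds and representation functions are computable from $\mathcal T$ and $k$.*

By part (c), $O(\log(gn/\delta))$ tile types at equal concentrations suffice to simulate any system with $g$ glues up to size $n$, with probability $1-\delta$.

Fix the tile set $S$ of Theorem 2.1. In the rest of the section we simulate an arbitrary system $\mathcal S=(S,\sigma_0,2)$ at temperature 1. The construction uses no special property of $S$, and its constants depend only on $S$.

### 3.1. High-Level Overview

Each position of $\mathcal S$ becomes a square block, or *supertile*. Once a supertile has chosen a tile type, it sends a path into each empty neighbor to announce the glue on that side. There are three difficulties.

The first is that a path cannot wait for another, so whichever arrives later must do the work. We let the two paths compete for one cell. Each also starts a slow side branch, which it plugs if it wins the cell. With high probability, therefore, the side branch gets out exactly when the other path came first. This *test* is the only source of error.

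The second is that two touching paths form a wall that nothing can cross. If the west and east neighbors touched without producing a tile, a later north neighbor could never send a glue to the south. So when only two opposite neighbors are present, they must touch only if they succeed. We divide the four sides into two teams of adjacent sides. The first arrival from each team grows a *comb*, and the two combs touch exactly when their glues can bind a tile.

The third is that further neighbors may arrive at any stage and propose other tiles. The second arrival from a team grows a *cut* across the route of the opposing team. It thereby either shuts that team out or learns its first glue. A proposal made with knowledge of three neighbors takes effect only after a *messenger* has shut out the fourth. If all four neighbors arrive, the supertile has nothing left to send.

We first describe this protocol as a circuit with perfect tests and prove it correct under every schedule. We then implement it with tiles.

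### 3.2. Construction of the Circuit

#### 3.2.1. Wires and tests

A *wire* is a rooted tree of polygonal arcs. Once a wire is started, a signal travels outward from its root at arbitrary speed, splits at branch points, and leaves a trail. A signal stops forever when it reaches a point of another trail.

Certain points where two wires cross, or end head-on, are *tests*. If wire $u$ is stopped by wire $v$ at a test, then up to two prescribed wires, the *exits* of $u$, are started there. At most one leaves on the left of $u$ and at most one on its right, and neither crosses $v$. Since a test belongs to one pair of wires, the exits may depend on both $u$ and $v$.

Certain points of wires are *marks*, each labeled with a tile type of $S$. A mark is *placed* when a signal reaches it. Each side of the supertile has an *entrance*, where wires are started from outside, and a *port*, where wires end. Every signal that reaches a port has passed a mark, and it *delivers* the label of that mark.

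#### 3.2.2. Inputs

An *input* consists of a side, a glue of $S$, and a linear ordering of $S$. The ordering serves to make nondeterministic choices. Each side receives at most one input, at an arbitrary time.

A set $K$ of inputs on distinct sides is *sufficient* if some tile type binds to their glues with total strength at least 2. In that case let $\chi(K)$ be the first such type in the ordering carried by the first member of $K$, with sides listed as N, E, S, W. An input is *strong* if it is sufficient by itself, and *weak* otherwise.

We draw the circuit in $[-12,12]^2$, with entrances at $(\pm12,\pm10)$ and ports at $(\pm12,\pm8)$. The upper left pair belongs to side W, the upper right to N, the lower left to S, and the lower right to E. Sides W and N form the *upper team*, and S and E form the *lower team*.

#### 3.2.3. Full specification of the circuit

Figure 1 shows the main wires for one choice of three inputs.

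```
W entrance ------------\ /------------ N entrance
             +----------X  junction
W port       |         /               N port
             |        |  stem of a
             |        +-----+---+      comb of a
         cut |              |   |
             |                  o      gate
             |                  |   |
             |        +---------+---+  comb of b
             +--------X-------------->
S port                |  stem of b     E port
                       \
S entrance              \------------- E entrance
```

*Figure 1. The north input $a$ has stopped the west input, which starts a cut. The cut races the east input $b$.*

**Stems.** Each input starts its own wire, whose initial part is its *stem*. For an input on side W, the stem is
$$(-12,10)\to(-1,10)\to(1,8)\to(1,3).$$
Stems for the other sides are its reflections in the axes. Stems from the two sides of a team cross at the team's *junction*, $(0,9)$ or $(0,-9)$, and these crossings are tests. Thus at most one input of each team passes the junction. We call it the team's *leader*.

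**The lock.** The wire of a strong upper input $a$ continues from its stem to $(0,3)$ and down to the *lock* $(0,0)$. There it splits into two *central deliveries*. These go to $(-1,1)$ and $(1,1)$ and continue outward along $y=1$. Each begins with the mark $\chi(\{a\})$. Strong lower inputs are treated symmetrically. Only the first signal to reach the lock passes it.

**Combs.** For each sufficient pair of a weak upper input $a$ and a weak lower input $b$, choose a distinct number $x_{ab}\in[2,5]$. The wire of a weak upper input $a$ continues from its stem along $y=3$ to $x=5$. For each $b$ for which $x_{ab}$ is defined, it sends a vertical *tooth* to the *gate* $(x_{ab},0)$. Weak lower inputs do the same from $y=-3$.

For weak $a$ and $b$, fix a *track*: an $x$-monotone curve from $x=-6$ to $x=6$ within $|y|\le1$. It passes through their common gate, if they have one, below every other tooth of $a$, and above every other tooth of $b$. Such a curve exists because no other gate has a tooth from both.

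Every gate is a test. Whichever tooth is stopped there has two exits, also called central deliveries. They follow the track to the left and to the right, and each begins with the mark $\chi(\{a,b\})$.

Every central delivery continues horizontally from $|x|=6$ to $|x|=10$. There it splits, runs vertically to $y=\pm8$, and ends at both ports on its side of the drawing.

**Cuts.** If an input $a'$ is stopped at its junction by a *weak* leader $a$, it has one exit, the *cut* of $X=\{a,a'\}$. For $a'$ on side W the cut is
$$(0,9)\to(-8,9)\to(-7,-5)\to(9,-5).$$
If $X$ is insufficient, the wire ends there. Otherwise it has the mark $\chi(X)$ at $(9,-5)$ and splits. One branch goes straight to the port $(12,-8)$. The other, the *return*, is
$$(9,-5)\to(9,-7)\to(-11,-7)\to(-12,-8).$$
Cuts for the other three sides are reflections of this one, as are the messengers described next. Note that every upper cut crosses every lower cut before either reaches its mark.

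**Messengers.** The cut above crosses the stem of each lower input $b$ at $(1,-5)$ or $(-1,-5)$. This crossing is a test. Let $d$ be the lower side to which $b$ does not belong. Call $d$ *near* if it is on the left, where the cut came from, and *far* otherwise.

The stopped signal has at most one exit, a *messenger* to $d$, as given in the table. In cases not listed there is no exit. We write $\gamma(a,b)$ for $\chi(\{b\})$ if $b$ is strong, and for $\chi(\{a,b\})$ otherwise.

| Stopped signal | Condition | Label | $d$ near | $d$ far |
|---|---|---|---|---|
| stem of $b$ | $X$ sufficient | $\chi(X)$ | short | none |
| stem of $b$ | $X$ insufficient, $X\cup\{b\}$ sufficient | $\chi(X\cup\{b\})$ | short | short |
| cut | $\{a,b\}$ sufficient | $\gamma(a,b)$ | short | none |
| cut | $\{a,b\}$ insufficient, $X\cup\{b\}$ sufficient | $\chi(X\cup\{b\})$ | short | long |

Let $e=-1$ if $d$ is near and $e=1$ if it is far. A *short* messenger leaves the crossing diagonally downward, toward $d$, and follows $y=-6$ to $(10e,-6)$. A *long* messenger leaves the crossing upward and to the left, and follows $y=-4$ to $x=-6$. It then climbs to the track of $a$ and $b$, follows it to $x=6$, descends to $y=-6$, and continues to $(10,-6)$.

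These are legal exits. The stem arrives from below and may use the two lower quadrants at the crossing. The cut arrives from the left and may use the two left quadrants.

Every messenger finishes with
$$(10e,-6)\to(10e,-11)\to(11e,-11)\to(11e,-8)\to(12e,-8),$$
and its mark is at $(10e,-11)$. Thus *before placing its mark, a messenger crosses every stem of side $d$ between the entrance and the junction.*

This completes the circuit. It has finitely many wires, many of which share a route because they differ only in the inputs they depend on. We separate these by moving vertices slightly into general position, keeping the common endpoints, the gates and the lock, and keeping each exit attached to its test. Disjoint pieces stay disjoint, and a transversal crossing stays a single crossing. Any new crossings between formerly overlapping routes are not tests.

### 3.3. Correctness of the Circuit

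**Lemma 3.2 (Agreement).** *Under any schedule, all marks that are placed have the same label. When a mark is placed, its label is $\chi(K)$ for a sufficient set $K$ of inputs that have arrived.*

*Proof.* The second statement holds by construction.

Call the marks on central deliveries *central*. Only leaders can reach the lock or a gate. If some leader is strong, no gate receives two teeth, and at most one signal passes the lock. Otherwise the lock is unused, and at most one gate receives two teeth. So all central marks agree.

Every other mark *belongs to* a cut, meaning that it lies on the cut or on a messenger from one of its tests. Each team starts at most one cut. Suppose a messenger belonging to the upper cut places its mark. Then no input from its side $d$ ever reaches the lower junction, so there is no lower cut. The same holds with the teams exchanged. Moreover, the two cuts cannot both reach their own marks, since they cross. Hence all noncentral marks that are placed belong to one cut.

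Suppose there is such a mark. By symmetry, let it belong to the upper cut, with inputs $X$ and weak leader $a$. The only lower input that this cut can meet is the lower leader $b$, so it gives rise to at most one messenger. There are two cases.

*The cut is stopped by $b$.* Then the only noncentral mark is the messenger's. If $\{a,b\}$ is insufficient, no central mark is placed. If it is sufficient, the messenger and any central mark have the label $\gamma(a,b)$.

*The cut stops $b$, or reaches its own mark.* Then no lower input ever gets past the cut. Since $a$ is weak, no central mark is placed. If $X$ is sufficient, the cut and any messenger have the label $\chi(X)$. Otherwise the messenger's mark is the only one. ∎

A state of the circuit is *final* if no signal can advance and no exit remains to be started.

**Lemma 3.3 (Progress).** *Suppose that in a final state at most three inputs have arrived, and that they form a sufficient set. Then a mark has been placed, and its label has been delivered to the port of every side that has no input.*

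*Proof.* Only a messenger to side $d$ can stop a stem of side $d$ before the junction, and such a messenger requires inputs on the other three sides. So every input has reached its junction.

Suppose first that no cut was started. Then a team with two inputs has a strong leader, so the set of leaders is sufficient. Nothing obstructs their stems. If a leader is strong, some signal passes the lock. Otherwise there are two weak leaders, and their teeth meet at a gate. In either case both central deliveries start. They meet no trail, so they reach all four ports.

Now suppose a cut was started. By symmetry it is the one specified above, with inputs $X$ and weak leader $a$. The lower team has at most one input, so it has no cut, and only lower ports need to be reached. If there is no lower input, then $X$ is sufficient, and the cut and its branches run unobstructed to both lower ports.

Otherwise let $b$ be the lower input and $d$ the remaining side. The cut and the stem of $b$ cross, so one of them is stopped at or before the crossing. The cut can be stopped only by the left central delivery, which it crosses once, or by that stem. The stem can be stopped only by the cut or by its return. This leaves four cases.

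1. *The left central delivery stops the cut.* Nothing else crosses either central delivery, so all four ports are reached.

2. *The stem stops the cut.* The cut has passed the route of the left central delivery, which therefore cannot get beyond it. The return is never started. Hence a short messenger to a near side $d$ is unobstructed. If $d$ is far and $\{a,b\}$ is sufficient, the right central delivery starts and reaches $d$. If $d$ is far and $\{a,b\}$ is insufficient, there are no central deliveries and no common gate. The long messenger then passes between the combs and crosses $y=-5$ at $x=6$, where the cut has left no trail. It reaches $d$.

3. *The cut stops the stem.* There are no central deliveries, and the cut reaches $(9,-5)$. If $X$ is insufficient, the cut ends there and the short messenger is unobstructed. If $X$ is sufficient, the cut itself delivers to the far port. The stem of $b$ has already crossed $y=-7$, so the return stops on its right. If $d$ is near, the messenger runs on the left of that stem and is unobstructed.

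4. *The return stops the stem.* Then both branches of the cut reach their ports.

In every case a signal reaches the port of $d$, and it has passed a mark. ∎

### 3.4. Supertile Design

#### 3.4.1. Wires

Place the circuit inside a square. Put the W entrance and E port at three quarters of its height, and the E entrance and W port at one quarter. Put the N entrance and S port at one quarter of its width, and the S entrance and N port at three quarters. Each port then faces an entrance of the neighboring square. The eight terminals have the same cyclic order as in the circuit, so they can be connected to it along disjoint routes.

Surround each terminal, crossing, gate and branch point, and the lock, by a small disc, with the discs disjoint. Outside the discs the wires are disjoint arcs. On a sufficiently fine grid they can be replaced by disjoint lattice paths. An ordinary crossing becomes one cell shared by two wires. The lock becomes one cell, entered from above or below and left on both sides. Wires ending at the same port coincide from the point where they meet. Enlarge this drawing by a factor proportional to $k$, to leave room for the tests. The supertile then has side $O(k)$, and its wires have total length $O(k)$.

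Every cell of every wire gets its own tile type, joined to its predecessor by a strength 1 glue used nowhere else. A port tile that delivers $t$ exposes a glue naming the direction of travel and the glue of $t$ on that side. The first tile of a stem, its *entrance tile*, binds to the port glue corresponding to its input. Thus the input's ordering is chosen when the entrance tile attaches. All other sides have strength 0.

The glue by which a tile binds to its predecessor is covered as soon as the tile is placed. By induction, tiles attach only at their intended positions and in their intended direction. A signal stops when its next cell is occupied.

#### 3.4.2. Tests

At a test between $u$ and $v$, bend the wires so that they approach a common cell, the *center* $(0,0)$, from the south and the north respectively. Figure 2 shows the layout.

```
                 v
           d d d v d d d
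           d d d v d d d
  exit   . . . e v e . . .   exit
               + * + . . .   continuation
  exit   . . . e u e . . .   exit
           d d d u d d d
           d d d u d d d
                 u
```

*Figure 2. A test with $k=3$. The cells d hold delay lines. Each cell e can receive a plug or an exit tile.*

Wire $u$ runs up the column $x=0$ to the center. From there it places tiles at $(\pm1,0)$, and from those it places *plugs* at $(\pm1,-1)$. Nothing attaches to a plug. If $u$ continues past the test, it does so eastward from $(1,0)$.

For each of its exits, $u$ has a *delay line* that branches off at $(0,-3)$:
$$(\pm1,-3),\dots,(\pm k,-3),(\pm k,-2),\dots,(\pm1,-2).$$
The delay line is followed by an *exit tile* at $(\pm1,-1)$, from which the exit runs outward along $y=-1$. The tiles of $v$ are the mirror image of those of $u$ in the line $y=0$.

This layout fits into any transversal crossing, after a reflection if necessary. Its west side opens into the quadrant between the two incoming arms. Its east side has an exit of $u$, the two continuations, and an exit of $v$, in that order. The continuations may overlap, since only one is ever built. A gate is the same, without continuations.

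An *error* is the placement of an exit tile of one wire when the center is not occupied by the other wire. In the absence of errors, an exit of $u$ starts only if $v$ has taken the center. Conversely, if $v$ takes the center and $u$ arrives, nothing can plug the exits of $u$. Hence an assembly sequence without errors carries out a schedule of the circuit in every supertile. If no tile can attach in a supertile, its circuit is in a final state.

#### 3.4.3. The seed and the representation function

Replace each tile $t$ of $\sigma_0$ by a completely filled supertile that contains a mark $t$ and exposes the port glues of $t$ toward empty neighbors. Adjacent seed tiles are joined by one further glue that is never exposed. This takes a constant number of additional tile types, and it completes the definitions of $U_k$ and $\sigma_k$. The *slow* types of $U_1$ are the entrance tiles and the exit tiles.

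Define a representation function $r_1$ from supertiles to $S$ by two rules.

- A supertile that contains marks, all labeled $t$, represents $t$.
- A supertile with no mark represents $\chi(K)$ if it has received a sufficient set $K$ of four inputs and no further tile can attach in it.

Otherwise $r_1$ is undefined. The second rule depends only on the supertile itself, because all four of its entrances are occupied.

**Lemma 3.4.** *Every assembly sequence of $(U_k,\sigma_k,1)$ without errors is faithful to $\mathcal S$ under $r_1$. Conversely, every finite assembly sequence of $\mathcal S$ is the image of a sequence without errors, after repetitions are deleted.*

*Proof.* Consider a sequence without errors. By Lemma 3.2, a supertile that represents $t$ continues to do so, and delivers only $t$. Every input therefore carries the true glue of a neighbor that is already represented. When a supertile first represents a tile, that tile is $\chi(K)$ for a sufficient set $K$ of its inputs. This is a legal attachment in $\mathcal S$.

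Suppose the result is terminal, and let $p$ be a position that represents no tile. The supertile at $p$ has no mark, so none of its neighbors has an input from it. In particular, none of them is represented by the second rule. By Lemma 3.3, or by the construction of the seed, every represented neighbor has delivered to the port facing $p$. Since the assembly is terminal, all these inputs have entered. If they were sufficient, $p$ would represent a tile, by Lemma 3.3 or by the second rule. So no tile of $S$ can attach at $p$, and the represented assembly is terminal.

For the converse, we keep the supertiles at unoccupied positions empty, with all ports that face them from represented neighbors reached. To add a tile $t$, choose a minimal set of sides on which it binds. This is either one side of strength at least 2, or two sides of strength 1. Let exactly these inputs enter, with orderings that begin with $t$. Complete the supertile, placing an exit tile only when no other tile of a started wire can attach. No error occurs. The only sufficient set of inputs is the whole set, so by Lemmas 3.2 and 3.3 the supertile represents $t$ and delivers it to all remaining sides. ∎

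### 3.5. The Probability of Error

A delay line *starts* when the tile from which it branches is placed.

**Lemma 3.5.** *Given the history up to the start of a delay line, the probability that it causes an error is*

- *at most $5\varepsilon$ in $U_1$, if from then on the slow types have concentration at most $\varepsilon$ and the others have concentration 1;*
- *$O(2^{-k})$ in $U_k$, if all concentrations are equal.*

*Proof.* Say the delay line belongs to $u$. Its exit cell is plugged after five attachments, at
$$(0,-2),\ (0,-1),\ (0,0),\ (\pm1,0),\ (\pm1,-1).$$
Until the exit cell is filled or $v$ takes the center, the next of these five is always possible. Once $v$ takes the center, this delay line cannot cause an error.

In the first setting, the period in which an error is possible has expected length at most 5. During it the exit tile attaches at rate at most $\varepsilon$.

In the second setting, an error requires the $2k+1$ attachments of the delay line and exit tile to finish before those five. The two paths advance at the same rate, so this has probability at most
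$$2^{-(2k+5)}\sum_{i=0}^{4}\binom{2k+5}{i}=O(k^4\,4^{-k})=O(2^{-k}).\qquad\blacksquare$$

*Proof of Theorem 3.1.* Given $\mathcal T$, take $m$, $\sigma_0$ and $r_0$ from Theorem 2.1, and construct $\sigma_k$ from $\sigma_0$. On an $m\times m$ array of supertiles, let $r$ apply $r_1$ to each supertile and then $r_0$ to the result. The resolution loss is $O(km)$, and the seed and $r$ are computable. By Lemma 3.4 and Theorem 2.1, conditions 1 and 2 hold, and every sequence without errors is faithful to $\mathcal T$. It remains to bound the probability of an error. Let $D$ be the number of delay lines in a supertile, which does not depend on $k$.

*Parts (a) and (c).* Suppose no error has yet occurred and at most $n$ tiles of $\mathcal T$ are represented. By Theorem 2.1, at most $5m^2n$ tiles of $\mathcal S$ are represented. Every nonempty supertile represents a tile or is next to one that does, so at most $25Dm^2n$ delay lines have started. A first failure from an assembly representing at most $n$ tiles therefore requires an error in one of the first $25Dm^2n$ delay lines to start. Lemma 3.5 and a union bound give the error rates $O(m^2\varepsilon)$ and $O(m^22^{-k})$.

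*Part (b).* Let $Z(s)$ be $|\sigma_0|$ plus the number of entrance tiles placed by time $s$. There are at most $Z(s)$ nonempty supertiles. Each has four ports, and each port admits $L=|S|!$ types of entrance tile. So $Z$ increases at rate at most $\lambda Z(s)/(1+s)$, where $\lambda=4L\varepsilon$. Comparison with a linear birth process gives
$$\mathbb E\,Z(s)\le|\sigma_0|\,(1+s)^{\lambda}.$$
Hence entrance tiles are placed at expected rate at most $\lambda|\sigma_0|(1+s)^{\lambda-1}$.

If a supertile is first entered at time $s$, all its delay lines start after $s$. By Lemma 3.5, it causes at most $5D\varepsilon/(1+s)$ errors in expectation. For $\lambda\le1/2$, the expected number of errors in the entire run is therefore at most
$$\int_0^\infty 5D\varepsilon\,\lambda|\sigma_0|\,(1+s)^{\lambda-2}\,ds=\frac{5D\varepsilon\lambda|\sigma_0|}{1-\lambda}\le 40DL\,|\sigma_0|\,\varepsilon^2 .$$
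Since $|\sigma_0|\le5m^2|\sigma|$, part (b) follows. The slow concentration has a divergent integral, so the run almost surely has a terminal result. A faithful run thus represents a complete terminal assembly of $\mathcal T$. ∎

## References

[1] L. Adleman, Q. Cheng, A. Goel and M.-D. Huang. Running time and program size for self-assembled squares. STOC 2001.

[2] F. Becker, P. Drake, B. Durbin, N. Ollinger, B. Orlina and M. J. Patitz. The rhythm of the tiles: narrow and low temperature computation and simulation in synchronous tile self-assembly. arXiv:2610.17112, 2026.

[3] M. Cook, Y. Fu and R. T. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. SODA 2011. arXiv:0912.0027.

[4] D. Doty, J. H. Lutz, M. J. Patitz, R. T. Schweller, S. M. Summers and D. Woods. The tile assembly model is intrinsically universal. FOCS 2012. arXiv:1111.3097.

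[5] D. Doty, J. H. Lutz, M. J. Patitz, S. M. Summers and D. Woods. Intrinsic universality in self-assembly. STACS 2010, 275–286. arXiv:1001.0208.

[6] D. Doty, M. J. Patitz and S. M. Summers. Limitations of self-assembly at temperature 1. *Theoretical Computer Science* 412 (2011), 145–158.

[7] J. Hendricks, M. J. Patitz and T. A. Rogers. Doubles and negatives are positive (in self-assembly). arXiv:1403.3841, 2014.

[8] P.-É. Meunier, M. J. Patitz, S. M. Summers, G. Theyssier, A. Winslow and D. Woods. Intrinsic universality in tile self-assembly requires cooperation. SODA 2014. arXiv:1304.1679.

[9] P.-É. Meunier, D. Regnault and D. Woods. The program-size complexity of self-assembled paths. STOC 2020. arXiv:2002.04012.

[10] P.-É. Meunier and D. Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. STOC 2017. arXiv:1702.00353.

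[11] P. W. K. Rothemund, N. Papadakis and E. Winfree. Algorithmic self-assembly of DNA Sierpinski triangles. *PLoS Biology* 2 (2004), e424.

[12] E. Winfree. *Algorithmic Self-Assembly of DNA.* Ph.D. thesis, California Institute of Technology, 1998.
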